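\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ka}{\varkappa}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\Omin}{\Omega_{\mathrm{int}}}
\newcommand{\Omext}{\Omega_{\mathrm{ext}}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\clos}{\operatorname{clos}}

\begin{document}

\title[Nagy--Foia\c{s} type models in parabolic domains]
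{A short proof of the Nagy--Foia\c{s} type model theorem in parabolic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yakubovich proved that a class of unbounded nondissipative perturbations of
self-adjoint operators have, up to similarity, functional models of
Nagy--Foia\c{s} type in parabolic domains. We give a short direct proof, with
the same hypotheses, domains, characteristic function and similarity maps.
It uses no general model theory. The observation model, the control model and
the duality formula all follow from the resolvent identity for one linear pencil.
\end{abstract}

\maketitle

\section*{INTRODUCTION}

This note concerns the operators
\begin{equation}\label{A}
A=A_0+i\psi(A_0)F\psi(A_0)
\end{equation}
on a complex separable Hilbert space $X$. Here $A_0$ is self-adjoint, $F$ belongs
to the algebra $\cB(X)$ of bounded operators, and $\psi(t)$ grows no faster than
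$\sqrt{|t|}$. Yakubovich \cite{Y08} proved that \emph{$A$ is similar to
multiplication by $z$ on the quotient
\[
E^2(\Omin,X)\big/\de E^2(\Omin,X)
\]
of the Smirnov class of a parabolic domain $\Omin$, where $\de$ is an explicit
bounded analytic operator function}. This is the control model of $A$. He also
obtained an observation model, and a duality between the observation models of
$A$ and $A^*$. We prove all three statements (Theorems \ref{obs}, \ref{dual} and
\ref{ctr}).

The proof in \cite{Y08}, the only earlier one known to us, is an application of
the model theory developed in \cite{Y03}. Its decisive step is a general duality
criterion \cite[Theorem 9.5]{Y03}. Further results of \cite{Y03} supply the
intertwining property and the passage to the quotient. Numerical range methods,
for which see the recent paper \cite{LS}, bound the functional calculus on convex
sets. They do not produce $\de$, and $\Omin$ need not be convex.

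Our argument runs as follows. We write $A=\psi(A_0)L\psi(A_0)$, put
$J=\psi(A_0)^{-1}$, and express every object in the theorems through the bounded
function $T(z)=(L-zJ^2)^{-1}$. If $V$ and $W$ are the observation and control
maps, suitably normalized, then the resolvent identity for $T$ says that
\begin{equation}\label{intro}
\de^{-1}g-VWg\in E^2(\Omin,X)
\end{equation}
for every Cauchy kernel $g$, and hence for every $g\in E^2(\Omin,X)$. From
\eqref{intro} one reads off the range of $V$, the kernel of $W$, and the formula
$V^{-1}f=W(\de f)$, which is the duality. These few lines replace all the model
theory. Beyond the spectral theorem and three classical properties of Smirnov
classes, they need only elementary estimates. The pencil makes the scale of
weighted spaces of \cite{Y08} unnecessary. The two geometric lemmas of that paper
are replaced by the Cauchy--Schwarz inequality in $\BR^2$ and one explicit integral.

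Several ingredients are borrowed. The function $\de$, the formula for $\de^{-1}$,
and the use of Neumann series and the spectral theorem in Section~2 come from
\cite{Y08}. Relation \eqref{intro} is a form of a familiar principle of
realization theory: a Hankel operator is the product of the observation and
control maps, see \cite{Fu}. The closest work in method is that of Gal\'e, Miana
and Yakubovich \cite{GMY}, where an operator of Hankel type is used to construct
models of sectorial operators. Resolvents placed between the two factors of a
perturbation, and the passage to a pencil, are standard devices, see \cite{Ka}
and \cite{Ma}.

Section~1 contains the setting and the first two theorems. Section~2 introduces
the pencil, and Section~3 proves \eqref{intro} and these two theorems. Section~4
treats the control model. The scalar estimates are proved in Section~5.

\section{THE OBSERVATION MODEL AND THE DUALITY: STATEMENTS}

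\subsection{The operator}
Let $\psi\ge1$ be either an even function on $\cD(\psi)=\BR$ or a function on
$\cD(\psi)=[0,\infty)$, and let $\sigma(A_0)\subset\cD(\psi)$. We assume that
$\psi$ is continuous, is $C^1$ away from $0$ and tends to $+\infty$ at $+\infty$.
We also assume that $\phi=\psi^2$ is concave on $[0,\infty)$ and that
\[
k_0\|F\|_\ess<1,\qquad\text{where}\quad k_0=\lim_{t\to+\infty}\phi(t)/t
\]
and $\|F\|_\ess$ is the distance from $F$ to the compact operators. In estimates,
$\phi$ is always extended evenly to $\BR$. Put
\[
\mu_0=\|F\|_\ess\big(1-k_0^2\|F\|_\ess^2\big)^{-1/2}.
\]

Formula \eqref{A} is understood as in \cite{Y08}. Let $A_{00}=I+|A_0|$. Then
$x\in\cD(A)$ and $Ax=h$ if and only if $x\in\cD(\psi(A_0))$ and
\begin{equation}\label{defA}
(A_{00}^{-1}A_0)x+i\big(A_{00}^{-1}\psi(A_0)\big)F\psi(A_0)x=A_{00}^{-1}h .
\end{equation}
The two products in parentheses denote bounded functions of $A_0$.

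\subsection{Domains and Smirnov classes}
For $\mu>\mu_0$ and $R>\mu\phi(0)$, put
\begin{gather*}
\Om_\mu=\{\xi+i\eta:\ \xi\in\operatorname{int}\cD(\psi),\ |\eta|<\mu\phi(\xi)\},\\
\Omin=\Om_\mu\cup\{|z|<R\},\qquad \Omext=\BC\setminus\clos\Omin .
\end{gather*}
These sets are symmetric about $\BR$. We orient $\Ga=\partial\Omin$ so that
$\Omin$ lies to its left. Let
\[
E_+=E^2(\Omin,X),\qquad E_-=E^2(\Omext,X)
\]
be the $X$-valued Smirnov classes, normed by their boundary values in
$L^2(\Ga,|dz|;X)$. If $\cD(\psi)=\BR$, then $\Omext$ has two components, and $E_-$
is the corresponding direct sum. Write $r_\la(z)=(z-\la)^{-1}$. We use the
following classical facts; Section~5 recalls how they reduce to the disc.

\begin{itemize}
\item[(E1)] The spaces $E_\pm$ are closed in $L^2(\Ga,|dz|;X)$ and are stable under
multiplication by bounded analytic $\cB(X)$-valued functions. If $h$ is a bounded
analytic $X$-valued function on one side of $\Ga$ and $\la$ lies on the other
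side, then $r_\la h$ belongs to the Smirnov class of the first side.
\item[(E2)] For $\la\in\Omext$, the integral $\frac1{2\pi i}\int_\Ga r_\la f\,dz$
equals $-f(\la)$ if $f\in E_-$, and $0$ if $f\in E_+$. In particular,
$E_+\cap E_-=\{0\}$.
\item[(E3)] The kernels $r_\la u$, with $\la\in\Omext$ and $u\in X$, span a dense
subspace of $E_+$.
\end{itemize}

\subsection{The observation model}
For real $\ka$, put $A_\ka=A_0+i\ka\phi(A_0)$ and
\begin{equation}\label{defde}
\de(z)=\big[A_\ka-z+i\phi(A_0)F\big]^{-1}\big[A_0-z+i\phi(A_0)F\big].
\end{equation}
Both brackets act from $X$ to $X(A_0)$, the completion of $X$ in the norm
$\|A_{00}^{-1}x\|$. The model space is
\[
\cH(\de)=\{f\in E_-:\ \de f|_\Ga\in E_+\}.
\]
The truncated multiplication $M_z^Tf=zf-c$ is defined on those $f\in\cH(\de)$ for
which $zf-c\in\cH(\de)$ for some $c\in X$. This $c$ is unique, since $\Ga$ has
infinite length. Finally, put
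\[
B=\psi(A_0),\qquad C=i\psi(A_0),\qquad (\cO_{A,C}\,x)(z)=C(z-A)^{-1}x .
\]

\begin{theorem}[Yakubovich \cite{Y08}]\label{obs}
Let $\mu>\mu_0$. For every sufficiently large $R$ there is $\ka_0>0$ such that the
following hold whenever $|\ka|>\ka_0$.
\begin{enumerate}
\item $A$ is closed and densely defined, $\sigma(A)\subset\Omin$, $C$ is bounded in
the graph norm of $A$, and $\|\cO_{A,C}\,x\|_{E_-}\asymp\|x\|$ for $x\in X$.
\item $\de\in H^\infty(\Omin,\cB(X))$, and $\de^{-1}$ exists and is bounded on $\Ga$.
\item $\cO_{A,C}$ is an isomorphism of $X$ onto $\cH(\de)$. It maps $\cD(A)$ onto
$\cD(M_z^T)$, and $\cO_{A,C}A=M_z^T\cO_{A,C}$.
\end{enumerate}
\end{theorem}

\subsection{The duality}
We shall see that $(A-\la)^{-1}B$ extends from $\cD(B)$ to a bounded operator on
$X$ for $\la\notin\Omin$. The extension is denoted by the same symbol. Put
\[
(\cO_{A^*,B^*}y)(z)=\big((\bar z-A)^{-1}B\big)^*y,\qquad \de^T(z)=\de(\bar z)^* .
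\]

\begin{theorem}[Yakubovich \cite{Y08}]\label{dual}
For the same $\mu$, $R$ and $\ka$, the maps $\cO_{A,-\ka C}:X\to\cH(\de)$ and
$\cO_{A^*,B^*}:X\to\cH(\de^T)$ are isomorphisms, and for all $x,y\in X$
\begin{equation}\label{pair}
\langle x,y\rangle=\frac1{2\pi i}\int_\Ga
\big\langle\de(z)(\cO_{A,-\ka C}\,x)(z),\,(\cO_{A^*,B^*}y)(\bar z)\big\rangle\,dz .
\end{equation}
\end{theorem}

\section{THE PENCIL AND THE BOUNDEDNESS OF $\cO_{A,C}$}

We need two scalar lemmas, which are proved in Section~5.

\begin{lemma}\label{geom}
{\rm(i)} As $z\to\infty$ outside $\Om_\mu$, one has $\dist(z,\cD(\psi))\to\infty$ and
\[
\limsup\ \sup_{t\in\cD(\psi)}\frac{\phi(t)}{|t-z|}\le m_0:=\sqrt{\mu^{-2}+k_0^2}.
\]

{\rm(ii)} Let $\ell>0$. Choose $\mu_1$ so that $|\eta|\le\mu_1\phi(\xi)$ for all
$\xi+i\eta\in\clos\Omin$ (for instance, $\mu_1=R$), and put
\begin{equation}\label{ka0}
\ka_0=\ell+\mu_1\big(1+\phi(\ell)\big).
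\end{equation}
If $|\ka|>\ka_0$, then $|t+i\ka\phi(t)-z|>\ell\phi(t)$ for all $t\in\BR$ and
$z\in\clos\Omin$.
\end{lemma}

\begin{lemma}\label{int}
For $w\notin\Ga$ one has $\int_\Ga|z-w|^{-2}\,|dz|\le64/\dist(w,\Ga)$.
\end{lemma}

Put $Q_s(z)=\phi(A_0)(A_s-z)^{-1}$, and let $z\to\infty$ outside $\Om_\mu$. By
Lemma \ref{geom}(i) and the spectral theorem, $\limsup\|Q_0(z)\|\le m_0$ and
$Q_0(z)\to0$ strongly. Hence $\|Q_0(z)K\|\to0$ for every compact $K$, and so
\[
\limsup\|Q_0(z)F\|\le m_0\|F\|_\ess<1 .
\]
The last inequality is a restatement of $\mu>\mu_0$. The same argument applies to
$F^*$. Thus for every sufficiently large $R$ there are $M<\infty$ and $\theta<1$
such that, for all $z\notin\Omin$ and $t\in\cD(\psi)$,
\begin{equation}\label{ext}
\phi(t)\le M|t-z|,\qquad \|Q_0(z)F\|\le\theta,\qquad\|Q_0(z)F^*\|\le\theta .
\end{equation}
Fix such an $R$, a number $\ell>\|F\|$, and a real $\ka$ with $|\ka|>\ka_0$. By
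Lemma \ref{geom}(ii),
\begin{equation}\label{inn}
\|Q_\ka(z)\|\le1/\ell,\qquad z\in\clos\Omin .
\end{equation}

Now introduce
\[
J=\psi(A_0)^{-1},\qquad N=\big(t/\phi(t)\big)(A_0),\qquad L=N+iF,\quad\cD(L)=\cD(N).
\]
The operator $J$ is bounded, self-adjoint and injective. Since $Q_s(z)$ is the
inverse of $N+is-zJ^2$, we have
\begin{equation}\label{T}
T_s(z):=(L+is-zJ^2)^{-1}=\big(I+iQ_s(z)F\big)^{-1}Q_s(z)
\end{equation}
whenever $Q_s(z)$ is bounded and $\|Q_s(z)F\|<1$. By \eqref{ext} and \eqref{inn},
\emph{$T:=T_0$ is analytic and bounded on $\clos\Omext$, and $T_\ka$ is analytic
and bounded on $\clos\Omin$.} The resolvent identities read
\begin{align}
T(z)-T(\la)&=(z-\la)\,T(z)J^2T(\la), && z,\la\notin\Omin, \label{res}\\
T(z)-T_\ka(z)&=i\ka\,T(z)T_\ka(z)=i\ka\,T_\ka(z)T(z), && z\in\Ga. \label{res2}
\end{align}

\begin{lemma}\label{dict}
{\rm(i)} $A$ is closed and densely defined, and $\sigma(A)\subset\Omin$. For
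$z\notin\Omin$,
\[
(A-z)^{-1}=JT(z)J,\quad C(A-z)^{-1}=iT(z)J,\quad (A-z)^{-1}B=JT(z).
\]

{\rm(ii)} $\de=I-i\ka T_\ka$ on $\clos\Omin$, and $\de^{-1}=I+i\ka T$ on $\Ga$.
\end{lemma}

\begin{proof}
(i) Let $\Pi_n$ be the spectral projection of $A_0$ for $[-n,n]$. On its range,
$A_{00}J$ is bounded and invertible. Put $x=Jv$ in \eqref{defA} and apply
$A_{00}J\Pi_n$. We find that \eqref{defA} is equivalent to the equations
$N\Pi_nv=\Pi_n(Jh-iFv)$ for all $n$, that is, to $v\in\cD(L)$ and $Lv=Jh$.
Therefore $(A-z)x=h$ if and only if $x=Jv$ with $(L-zJ^2)v=Jh$. This gives the
first formula, and the other two follow from it. Having a bounded resolvent, $A$
is closed. Its domain is dense because the bounded operators $J$ and $T(z)$ have
dense ranges.

(ii) Fix $z\in\clos\Omin$. By Lemma \ref{geom}(ii) and the bound
$\phi(t)=O(1+|t|)$, we have $|t+i\ka\phi(t)-z|\asymp1+|t|$. So $A_\ka-z$ is an
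isomorphism of $X$ onto $X(A_0)$. The first bracket in \eqref{defde} equals
$(A_\ka-z)(I+iQ_\ka(z)F)$ and is therefore invertible. The second bracket is the
first one minus $i\ka\phi(A_0)$. Now \eqref{T} gives $\de=I-i\ka T_\ka$, and
\eqref{res2} gives the inverse.
\end{proof}

Our estimates are unaffected by the substitution
\begin{equation}\label{sym}
(F,\ka)\longmapsto(-F^*,-\ka).
\end{equation}
It turns $L$, $T(z)$, $T_\ka(z)$ into $L^*$, $T(\bar z)^*$, $T_\ka(\bar z)^*$. By
Lemma \ref{dict}, it therefore turns $A$, $\de$, $\cO_{A,C}$ into $A^*$, $\de^T$,
$i\cO_{A^*,B^*}$.

\begin{lemma}\label{adm}
$\cO_{A,C}$ and $\cO_{A^*,B^*}$ are bounded injective maps from $X$ to $E_-$.
\end{lemma}

\begin{proof}
By \eqref{sym}, it suffices to consider $\cO=\cO_{A,C}$. It is injective because
$(\cO x)(z)=-iT(z)Jx$. Let $\nu_x$ be the scalar spectral measure of $A_0$
associated with $x$. By \eqref{ext}, $\dist(t,\Ga)\ge\phi(t)/M$ on its support. So
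\eqref{T} and Lemma \ref{int} give
\[
\int_\Ga\|T(z)Jx\|^2|dz|\le\frac1{(1-\theta)^2}
\int\!\!\int_\Ga\frac{\phi(t)\,|dz|}{|t-z|^2}\,d\nu_x(t)
\le\frac{64M}{(1-\theta)^2}\|x\|^2 .
\]
For $x\in\cD(A)$ we have
\begin{equation}\label{shift}
z\,(\cO x)(z)=(\cO Ax)(z)+Cx .
\end{equation}
The right side is bounded in $\Omext$, so $\cO x\in E_-$ by (E1) with $\la=0$.
This extends to all $x\in X$, since $\cD(A)$ is dense, $E_-$ is closed, and
convergence in $E_-$ implies pointwise convergence.
\end{proof}

\section{PROOF OF THEOREMS \ref{obs} AND \ref{dual}}

Put $V=\cO_{A,-\ka C}=-\ka\,\cO_{A,C}$, so that
\[
(Vx)(z)=i\ka\,T(z)Jx .
\]
By Lemma \ref{adm}, the formula
\begin{equation}\label{W}
\langle Wg,y\rangle=\frac1{2\pi i}\int_\Ga
\big\langle g(z),(\cO_{A^*,B^*}y)(\bar z)\big\rangle\,dz,\qquad y\in X,
\end{equation}
defines a bounded operator $W:E_+\to X$. For $u\in X$, the function
\[
\langle u,(\cO_{A^*,B^*}y)(\bar z)\rangle=-\langle JT(z)u,y\rangle
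\]
belongs to the scalar class $E^2(\Omext)$. Hence (E2) gives
\begin{equation}\label{Wker}
W(r_\la u)=JT(\la)u,\qquad\la\in\Omext .
\end{equation}
In particular, $W$ has dense range.

\begin{lemma}\label{key}
For every $g\in E_+$, the function $f=VWg$ is the unique element of $E_-$ such that
$\de^{-1}g-f\in E_+$.
\end{lemma}

\begin{proof}
Let $g=r_\la u$ with $\la\in\Omext$. By \eqref{Wker} and \eqref{res},
\[
(VWg)(z)=i\ka\,T(z)J^2T(\la)u=i\ka\,\frac{T(z)-T(\la)}{z-\la}\,u .
\]
Since $\de^{-1}=I+i\ka T$ on $\Ga$, we obtain
\[
\de^{-1}g-VWg=r_\la\cdot\big(u+i\ka T(\la)u\big)\in E_+ .
\]
The left side is a bounded linear function of $g$ with values in
$L^2(\Ga,|dz|;X)$. By (E3), it lies in $E_+$ for all $g\in E_+$. Uniqueness holds
because $E_+\cap E_-=\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{obs} and \ref{dual}]
By Lemma \ref{key}, $\de\,VWg\in g+\de E_+\subset E_+$. Thus $V$ maps the range of
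$W$ into $\cH(\de)$. This range is dense and $\cH(\de)$ is closed, so
$VX\subset\cH(\de)$. Conversely, if $f\in\cH(\de)$, then Lemma \ref{key} with
$g=\de f$ gives $f=VW(\de f)$. Since $V$ is injective, it is an isomorphism of $X$
onto $\cH(\de)$, and
\begin{equation}\label{inv}
W(\de\,Vx)=x,\qquad x\in X .
\end{equation}
In view of \eqref{W}, this is precisely \eqref{pair}. The substitution \eqref{sym}
shows that $\cO_{A^*,B^*}$ is an isomorphism of $X$ onto $\cH(\de^T)$. Theorem
\ref{dual} is proved.

Together with Lemma \ref{dict}, this also proves Theorem \ref{obs}, except for the
intertwining. By \eqref{shift}, $M_z^T$ is an extension of $VAV^{-1}$. Take
$\la\in\Omext$. The operator $VAV^{-1}-\la$ is onto. Its extension $M_z^T-\la$ is
injective: if $(z-\la)f(z)=c$ in $\Omext$, then $z=\la$ gives $c=0$, and so $f=0$.
A surjective map has no proper injective extension. Hence $M_z^T=VAV^{-1}$, with
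equality of domains.
\end{proof}

\section{THE CONTROL MODEL}

In \cite{Y08}, the control map is defined on linear combinations of kernels by
\[
W_{A,B}(r_\la u)=(A-\la)^{-1}Bu,\qquad \la\in\Omext,\ u\in X .
\]
The system $(A,B)$ is called \emph{exact} if $W_{A,B}$ extends to a bounded
operator from $E_+$ onto $X$. The model operator on $E_+/\de E_+$ is
$\widehat M_z[g]=[zg]$. Its domain consists of the cosets $[g]$ with $g,zg\in E_+$.

\begin{theorem}[Yakubovich \cite{Y08}]\label{ctr}
Let $\mu$, $R$ and $\ka$ be as in Theorem \ref{obs}.
\begin{enumerate}
\item The system $(A,B)$ is exact, and $\ker W_{A,B}=\de E_+$.
\item The induced map $\widehat W_{A,B}:E_+/\de E_+\to X$ is an isomorphism. It maps
$\cD(\widehat M_z)$ onto $\cD(A)$, and
$A\widehat W_{A,B}=\widehat W_{A,B}\widehat M_z$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{Wker} and Lemma \ref{dict}(i), $W$ is the bounded extension of $W_{A,B}$.
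It is onto by \eqref{inv}. By the injectivity of $V$ and Lemma \ref{key},
\[
Wg=0\iff VWg=0\iff\de^{-1}g\in E_+ .
\]
This proves (1) and shows that $\widehat W_{A,B}$ is an isomorphism.

Fix $\la\in\Omext$. We claim that
\begin{equation}\label{Wres}
W(r_\la h)=(A-\la)^{-1}Wh,\qquad h\in E_+ .
\end{equation}
Let $h=r_wu$, where $w\in\Omext$ and $w\ne\la$. Since
$r_\la r_w=(r_\la-r_w)/(\la-w)$, formulas \eqref{Wker} and \eqref{res} show that
both sides equal $JT(\la)J^2T(w)u$. The general case follows by continuity and (E3).

The functions $g$ with $g,zg\in E_+$ are exactly the functions $r_\la h$ with
$h\in E_+$. By \eqref{Wres}, $W$ maps them onto $(A-\la)^{-1}X=\cD(A)$, and
$(A-\la)Wg=W((z-\la)g)$. Thus $AWg=W(zg)$. This proves (2), and also shows that
$\widehat M_z$ is well defined.
\end{proof}

\begin{remarks}
(1) The threshold in \cite{Y08} is $\ell+\mu_1(2+\alpha+\phi(\alpha))$, where
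$\alpha=1+\ell\phi(1)>\ell$. It is larger than \eqref{ka0}, so every $\ka$ allowed
there is allowed here.

(2) The $H^\infty(\Omin)$ calculus and the skew normal dilation of $A$ are deduced
in \cite{Y08} from Theorem \ref{ctr}. Those deductions need no change.
\end{remarks}

\section{PROOFS OF THE AUXILIARY FACTS}

Being positive and concave on $[0,\infty)$, the function $\phi$ is nondecreasing
and subadditive there, and $\phi(t)/t$ is nonincreasing. Hence for all real
$t,\xi$ and all $s\ge1$,
\begin{equation}\label{conc}
\phi(t)\le\phi(\xi)+\phi(t-\xi),\qquad\phi(st)\le s\phi(t).
\end{equation}
Throughout this section, $z=\xi+i\eta$.

\begin{proof}[Proof of Lemma \ref{geom}]
(i) Let $k>k_0$. Choose $c$ so that $\phi(t)\le k|t|+c$ on $\BR$, and put
$m=\sqrt{\mu^{-2}+k^2}$. We claim that
\begin{equation}\label{CS}
\phi(t)\le m|t-z|+c,\qquad t\in\cD(\psi),\ z\notin\Om_\mu .
\end{equation}
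If $|\eta|\ge\mu\phi(\xi)$, then \eqref{conc} gives
$\phi(t)\le\mu^{-1}|\eta|+k|t-\xi|+c$, and the Cauchy--Schwarz inequality applies.
Otherwise $\cD(\psi)=[0,\infty)$ and $\xi\le0$, so $\phi(t)\le kt+c\le k|t-z|+c$.

By \eqref{CS}, a bound on $|t-z|$ gives a bound on $\phi(t)$, hence on $t$, hence
on $z$. So $\dist(z,\cD(\psi))\to\infty$. Now divide \eqref{CS} by $|t-z|$, let
$z\to\infty$, and then let $k\downarrow k_0$.

(ii) Suppose that $|t+i\ka\phi(t)-z|\le\ell\phi(t)$. Since $\phi(t)\ge1$,
\eqref{conc} gives
\[
\phi(\xi)\le\phi(t)+\phi(\ell\phi(t))\le(1+\phi(\ell))\phi(t).
\]
Hence $|\ka|\phi(t)\le\ell\phi(t)+|\eta|\le\ell\phi(t)+\mu_1\phi(\xi)\le\ka_0\phi(t)$,
a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{int}]
The quantity $\xi^2+\mu^2\phi(\xi)^2$ increases with $|\xi|$, and $R>\mu\phi(0)$. So
the part of $\Ga$ in each quadrant consists of an arc of the circle $|z|=R$ and at
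most one arc of the curve $|\eta|=\mu\phi(\xi)$. This gives at most eight arcs, on
each of which both $\xi$ and $\eta$ are monotone. Put $d=\dist(w,\Ga)$. We have
$|dz|\le|d\xi|+|d\eta|$, and $|z-w|$ is at least each of $d$,
$|\xi-\operatorname{Re}w|$ and $|\eta-\operatorname{Im}w|$. So each arc contributes
at most $2\int_\BR\max(d,|s|)^{-2}\,ds=8/d$.
\end{proof}

\subsection*{On properties (E1)--(E3)}
These belong to the background of \cite{Y08} as well; (E3) is needed there even to
define $W_{A,B}$. Since they are usually stated for bounded Jordan domains, we
recall why they hold here. We use the standard theory of $H^p$ and $E^p$ from
\cite[Chapters 3, 7 and 10]{Du}.

Let $G$ be $\Omin$ or a component of $\Omext$, and let $\ga$ map the disc
$\{|\zeta|<1\}$ conformally onto $G$. The map $Uf=(f\circ\ga)\sqrt{\ga'}$ identifies
$E^2(G,X)$ with $H^2(X)$ and preserves the $L^2$ norm on the boundary. For
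$a\notin\clos G$, the function $1/(\ga-a)$ maps the disc conformally onto a bounded
domain, whose boundary has finite length by Lemma \ref{int}. So its derivative is
in $H^1$, which means that $r_a\in E^2(G)$. Now (E1) follows from the same
properties of $H^2(X)$. Property (E2) is Cauchy's formula for
$((r_\la f)\circ\ga)\,\ga'$, which is an $H^1$ function apart from a simple pole
when $\la\in G$.

For (E3) we may take $X=\BC$, $G=\Omin$ and $\ga(0)=0$. For $n\ge0$, the function
$p_n=r_a\cdot(\ga^{-1})^n$ is analytic in $G$ and continuous on its closure in the
Riemann sphere, with $p_n(\infty)=0$. Mergelyan's theorem \cite[Chapter II]{Ga}
states that, on a compact set whose complement has finitely many components, every
continuous function analytic in the interior is a uniform limit of rational
functions with poles off the set. We apply it to $p_n$, in the variable $1/(z-a)$.
The poles may be taken simple and different from $a$, so $r_ap_n$ lies in the
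closed span of the kernels. Next,
\[
U(r_ap_n)=\zeta^nq,\qquad q=\sqrt{\ga'}\,(\ga-a)^{-2}\in H^2 .
\]
The functions $\ga-a$ and $\ga/\zeta$ are outer, because univalent functions have
no singular inner factor. By \eqref{conc}, $G$ is starlike, so $\zeta\ga'/\ga$ has
positive real part and is outer too. Hence $q$ is outer. By Beurling's theorem, the
functions $\zeta^nq$ span a dense subspace of $H^2$, which gives (E3).

\end{document}
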